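\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\bQ}{{\mathbb{Q}}}
\newcommand{\bR}{{\mathbb{R}}}
\newcommand{\F}{{\mathcal{F}}}
\newcommand{\K}{{\mathcal{K}}}
\newcommand{\M}{{\mathcal{M}}}
\newcommand{\T}{{\mathcal{T}}}

\begin{document}

\title[Rigidity on surfaces of type 1]{A short proof of the characterisation of generically rigid frameworks on surfaces of revolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{2020 {\it Mathematics Subject Classification.} 52C25, 05B35, 53A05\\
Key words and phrases: bar-joint framework, framework on a surface, sparse graph, slider}

\begin{abstract}
Nixon, Owen and Power proved that, on an irreducible algebraic surface with a $1$-dimensional space of tangential isometries, the generically isostatic graphs are the simple $(2,1)$-tight graphs together with four small complete graphs. Their proof rests on a construction of these graphs by five moves. We give a short self-contained proof which needs only Henneberg moves. The idea is to admit loops, a loop being the constraint that a joint slides along its orbit under the isometries of the surface. No vertex surgery, curvature estimate or rank computation for a base graph is required.
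\end{abstract}

\maketitle

\section{Introduction}

A bar-joint framework is a placement of the vertices of a graph in Euclidean space, with each edge regarded as a bar of fixed length. By a theorem of Pollaczek-Geiringer \cite{PG} and Laman \cite{Lam}, a generic framework in the plane with at least two joints is minimally rigid exactly when its graph is $(2,3)$-tight. The usual proof is a brief induction. One removes a vertex of degree $2$, or removes a vertex of degree $3$ and joins two of its neighbours. These operations are the inverses of the two Henneberg moves.

Nixon, Owen and Power \cite{NOP1,NOP2} developed the corresponding theory for frameworks in $\bR^3$ whose joints are confined to a surface. Here the count depends on the \emph{type} of the surface, which is the number of independent infinitesimal isometries of $\bR^3$ tangent to it. Circular cones, tori and noncircular elliptical cylinders have type $1$. Our purpose is to give a new proof of the main theorem of \cite{NOP2}.

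\begin{thm}[Nixon, Owen and Power]\label{main}
Let $\M\subseteq\bR^3$ be an irreducible algebraic surface of type $1$, and let $(G,p)$ be a generic framework on $\M$ whose graph $G$ is simple. The framework is isostatic on $\M$ if and only if $G$ is $(2,1)$-tight or is one of $K_1,K_2,K_3,K_4$.
\end{thm}

The planar induction breaks down at a degree $3$ vertex lying in a copy of $K_4$, since its neighbours are already joined. In \cite{NOP2} this is overcome by generating the simple $(2,1)$-tight graphs from $K_5\backslash e$ with three additional moves: vertex-to-$K_4$, vertex-to-$4$-cycle and edge joining. A second route indicated there uses the construction of Nixon and Owen \cite{NO}, which also has five moves. Every move must be shown to preserve rigidity. On both routes this includes an asymptotic analysis of a shrinking $K_4$ in terms of principal curvatures.

We keep the planar induction and enlarge the class of graphs. Let $\xi$ span the tangential infinitesimal isometries of $\M$. We allow a loop at a vertex, and take it to mean that the velocity of that joint is parallel to $\xi$. A vertex with three bars can then always be traded for either an edge or a loop on its neighbours (Lemma \ref{l:reduce}). One geometric fact deals with both alternatives: if the velocities of three joints extend to a fourth joint attached to them, wherever that joint is placed, then they are given by a multiple of $\xi$ (Lemma \ref{l:three}). The induction starts from the empty graph.

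Several ingredients have precedents. Fekete and Szeg\H{o} \cite{FS} showed that moves of Henneberg type generate the $(2,1)$-tight multigraphs, as is remarked in \cite{NOP2}. Loops represent sliders in the work of Streinu and Theran \cite{ST}. Closest to our induction is that of Cruickshank, Guler, Jackson and Nixon \cite{CGJN}, who reduce looped simple graphs by deleting a vertex and adding loops at its neighbours. Their linear constraints may be chosen freely, whereas ours are dictated by the surface, and their result in $\bR^3$ takes Theorem \ref{main} as an input. The first step of Lemma \ref{l:three}, in which the new joint approaches a neighbour, adapts the treatment of the Henneberg $2$ move in \cite[Sections 4 and 6]{NOP2}; see also Heaton and Winter \cite{HW} for an argument in $\bR^d$ with a variable new joint. What we add is the use of sliders along $\xi$, and the observation that they make the three additional moves unnecessary. No result of these papers is assumed.

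Section \ref{s:frameworks} contains the definitions and some routine consequences of them. The combinatorial step is in Section \ref{s:graphs} and the geometric step is in Section \ref{s:moves}. They are combined in Section \ref{s:main}, and Section \ref{s:ext} notes two other settings to which the argument applies.

\section{Frameworks on Surfaces}\label{s:frameworks}

We work in the setting of \cite{NOP2}. Let $m\in\bQ[x,y,z]$ be irreducible over $\bQ$ and put $N=\nabla m$. An \emph{irreducible surface} $\M$ is a nonempty embedded $2$-manifold in $\bR^3$ on which $m=0$ and $N\neq0$. Its tangent plane at $x$ is $\T_x=N(x)^\perp$.

A \emph{framework} $(G,p)$ on $\M$ consists of a graph $G=(V,E)$, simple for the present, and a vector $p\in\M^V$ of joints, which need not be distinct. Each edge $ab$ defines a linear functional
\[
r_{ab}(u)=(u_a-u_b)\cdot(p_a-p_b)\qquad\text{on}\qquad \T_p=\bigoplus_{v\in V}\T_{p_v}.
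\]
The common kernel $\F(G,p)$ of these functionals is the space of (infinitesimal) \emph{flexes}, and $(G,p)$ is \emph{independent} if the functionals are linearly independent. The \emph{rigidity matrix} $R_\M(G,p)$ has $3|V|$ columns, a row for each $r_{ab}$, and a row for each condition $u_v\cdot N(p_v)=0$. Its kernel is $\F(G,p)$, and its rows are independent exactly when $(G,p)$ is independent.

The framework is \emph{infinitesimally rigid} if it has the same flexes as the complete framework on the same joints, and \emph{isostatic} if it is also independent. Comparison with the complete framework, as in \cite{NOP1}, is the convention under which $K_1,\dots,K_4$ count as rigid. In Section \ref{s:main} we shall see that, for the frameworks of Theorem \ref{main} with at least five joints, it is the same as asking that every flex comes from a tangential isometry. The \emph{type} of $\M$ is the least value of $\dim\F(K_n,q)$ over all complete frameworks on $\M$.

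The vector $p=(p_1,\dots,p_n)$ is \emph{generic} if every rational polynomial vanishing at $p$ belongs to the ideal generated by $m(X_1),\dots,m(X_n)$, where each $X_i$ is a triple of variables. Such a polynomial vanishes on all of $\M^n$. Applying this to the minors of the rigidity matrix, we see that if a simple graph has one independent framework on $\M$, then all its generic frameworks are independent.

Theorem \ref{main} is trivial for $K_1$, so we assume from now on that $\M$ carries a generic framework with at least two joints. Irreducibility is used only through the following standard identity principle.

\begin{lem}\label{l:identity}
A real polynomial which vanishes on a nonempty open subset of $\M^n$ vanishes on $\M^n$.
\end{lem}

\begin{proof}
We first check that $m$ is irreducible over $\bR$. Let $(p_1,p_2,\dots)$ be generic and let $L=\bQ(p_1)$. Suppose that $g\in L[X]$ vanishes at $p_2$. Up to a nonzero scalar, $g(X)=h(p_1,X)$ for a rational polynomial $h$, and by genericity $h(X_1,X_2)$ lies in the ideal generated by the $m(X_i)$. Substituting $X_i=p_1$ for all $i\neq2$ shows that $m$ divides $g$. Thus $m$ generates the kernel of evaluation at $p_2$, and so is irreducible over $L$. Its irreducible factors over the algebraic closure of $L$ are therefore conjugate over $L$, up to scalars, and so they all vanish at $p_1$. As $\nabla m(p_1)\neq0$ there is only one factor. Hence $m$ is absolutely irreducible.

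It follows that a real polynomial not divisible by $m$ meets $\{m=0\}$ in a set of dimension at most $1$. This proves the case $n=1$, and the general case follows by treating one factor of $\M^n$ at a time.
\end{proof}

We say that a property holds for \emph{almost all} $p$ if it holds on a dense open subset of $\M^V$. By the lemma, a matrix of real polynomials in $p$ which has independent rows for one $p\in\M^V$ has independent rows for almost all $p$.

An \emph{infinitesimal isometry} of $\bR^3$ is a vector field $\rho(x)=\omega\times x+t$. It satisfies $(\rho(x)-\rho(y))\cdot(x-y)=0$ for all $x,y$. We use two elementary facts. The zero set of a nonzero $\rho$ is empty or a line. Also, if the joints of a complete framework in $\bR^3$ form a nondegenerate triangle, or affinely span $\bR^3$, then each of its flexes is the restriction of some $\rho$. Write $\K$ for the space of infinitesimal isometries which are \emph{tangential}, in the sense that $\rho\cdot N=0$ throughout $\M$.

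\begin{lem}\label{l:type}
If $\M$ has type $1$, then $\M$ is not contained in a plane and $\dim\K=1$.
\end{lem}

\begin{proof}
On a planar surface every framework has two independent translational flexes, so $\M$ is not planar. The infinitesimal isometries form a finite-dimensional space, so $\K$ is cut out by tangency at finitely many points $q_1,\dots,q_n$ of $\M$. We may take these to span $\bR^3$ affinely. Then $\K\cong\F(K_n,q)$, and so $\dim\K\geq1$.

Now take any complete framework whose flex space has dimension $1$. Its joints are not collinear, since for $n$ collinear joints the edge functionals have rank at most $n-1$, which leaves at least $n+1$ independent flexes. Restriction to the joints is therefore injective on $\K$, and $\dim\K\leq1$.
\end{proof}

Until Section \ref{s:ext} the surface $\M$ has type $1$ and $\xi$ is a fixed generator of $\K$. We say that $p\in\M^V$ is in \emph{general position} if the following hold for all choices of distinct vertices.
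\begin{enumerate}
\item[(P1)] The vectors $N(p_a)$, $p_b-p_a$, $p_c-p_a$ are linearly independent.
\item[(P2)] $\xi(p_a)\neq0$.
\item[(P3)] $\xi(p_a)\cdot(p_b-p_a)\neq0$.
\end{enumerate}
Each of these conditions can be satisfied. Indeed we may choose $p_a$ with $\xi(p_a)\neq0$, and the orthogonal projection of $\M-p_a$ to $\T_{p_a}$ contains a neighbourhood of $0$. By Lemma \ref{l:identity}, almost all $p$ are in general position.

\section{Looped $(2,1)$-sparse graphs}\label{s:graphs}

A \emph{looped graph} is a finite simple graph together with at most one loop $aa$ at each vertex $a$. Loops count as edges, and contribute $2$ to the degree. For a set $X$ of vertices let $i(X)$ be the number of edges with all their ends in $X$, and put $f(X)=2|X|-i(X)$. The graph is \emph{$(2,1)$-sparse} if $f(X)\geq1$ for every nonempty $X$, and \emph{$(2,1)$-tight} if in addition $|E|=2|V|-1$.

\begin{lem}\label{l:reduce}
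Let $G$ be a $(2,1)$-sparse looped graph, and let $v$ be a vertex adjacent to three other vertices $a,b,c$. Then there is an edge $e$, possibly a loop, which has its ends in $\{a,b,c\}$ and is absent from $G$, such that $G-v+e$ is a $(2,1)$-sparse looped graph.
\end{lem}

\begin{proof}
Call a set $X$ of vertices of $G-v$ \emph{critical} if $f(X)=1$. An absent edge can be added to $G-v$ without destroying sparsity unless some critical set contains its ends. If $d$ is the number of edges between $X\setminus Y$ and $Y\setminus X$, then
\[
f(X\cup Y)=f(X)+f(Y)-f(X\cap Y)-d .
\]
Hence two critical sets which intersect, or are joined by an edge, have a critical union.

If one of $a,b,c$ lies in no critical set, then it carries no loop, and we take $e$ to be the loop at that vertex. Otherwise let $X$ be a maximal critical set containing $a$. It does not contain both $b$ and $c$, since that would give $f(X\cup\{v\})\leq0$. Say $b\notin X$. By maximality, a critical set containing $b$ neither intersects $X$ nor is joined to $X$ by an edge. Thus no critical set contains both $a$ and $b$. Since $b$ does lie in a critical set, it also follows that $ab$ is absent. Take $e=ab$.
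\end{proof}

\section{Henneberg moves on looped frameworks}\label{s:moves}

We now give loops a geometric meaning.

\begin{defn}
For a looped graph $G$ and $p\in\M^V$, the functional on $\T_p$ associated with a loop $aa$ is
\[
r_{aa}(u)=u_a\cdot\bigl(N(p_a)\times\xi(p_a)\bigr).
\]
Flexes, independence and the rigidity matrix of $(G,p)$ are defined as before, using all the edges of $G$.
\end{defn}

When $\xi(p_a)\neq0$, the equation $r_{aa}(u)=0$ says that $u_a$ is a multiple of $\xi(p_a)$. The entries of the rigidity matrix are still real polynomials in $p$. Moreover, for loops and ordinary edges alike,
\begin{equation}\label{e:trivial}
r_e(u)=0\quad\text{if $u$ agrees with a multiple of $\xi$ on the ends of $e$.}
\end{equation}

The first lemma covers the Henneberg $1$ move and its looped version.

\begin{lem}\label{l:H1}
Let $G$ be a looped graph and let $p\in\M^V$ restrict to an independent framework for $G-v$. If the functionals of the edges at $v$ have independent restrictions to the summand $\T_{p_v}$, then $(G,p)$ is independent. This is the case whenever $p$ is in general position and $v$ meets at most two edges.
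\end{lem}

\begin{proof}
The edges of $G-v$ give functionals vanishing on $\T_{p_v}$. Restricting a linear dependence to $\T_{p_v}$ therefore shows that it involves no edge at $v$, and so it is trivial. For the last assertion, two ordinary edges at $v$ have independent restrictions by (P1). By (P2) the restriction of a loop has kernel $\bR\xi(p_v)$, and by (P3) the restriction of an ordinary edge is nonzero on this line. This covers the remaining cases.
\end{proof}

The next lemma contains the geometry of the proof.

\begin{lem}\label{l:three}
Let $p_1,p_2,p_3$ be noncollinear points of an open set $U\subseteq\M$, and let $u_i\in\T_{p_i}$. Suppose that $w$ is a continuous tangent vector field on $U$ with
\begin{equation}\label{e:bars}
(w(x)-u_i)\cdot(x-p_i)=0\qquad(x\in U,\ i=1,2,3).
\end{equation}
Then there is $\lambda\in\bR$ such that $u_i=\lambda\xi(p_i)$ for $i=1,2,3$.
\end{lem}

\begin{proof}
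Given $\tau\in\T_{p_i}$, take a curve $\gamma$ in $U$ with $\gamma(0)=p_i$ and $\gamma'(0)=\tau$. Put $x=\gamma(s)$ in \eqref{e:bars}, divide by $s$ and let $s\to0$. This gives $(w(p_i)-u_i)\cdot\tau=0$. Since $w(p_i)-u_i$ itself lies in $\T_{p_i}$, we obtain $w(p_i)=u_i$.

Putting $x=p_j$ in \eqref{e:bars} now gives $(u_j-u_i)\cdot(p_j-p_i)=0$. So $(u_1,u_2,u_3)$ is a flex of the triangle, and there is an infinitesimal isometry $\rho$ of $\bR^3$ with $\rho(p_i)=u_i$ for each $i$. Then \eqref{e:bars} also holds with $\rho$ in place of $w$, and subtraction yields
\[
(w(x)-\rho(x))\cdot(x-p_i)=0\qquad(x\in U,\ i=1,2,3).
\]
Off the plane $\Pi$ of the triangle the three vectors $x-p_i$ span $\bR^3$. Hence $\rho=w$ on the open set $U\setminus\Pi$, which is nonempty by Lemmas \ref{l:identity} and \ref{l:type}. The polynomial $\rho\cdot N$ vanishes there, and so vanishes on $\M$ by Lemma \ref{l:identity}. Thus $\rho\in\K=\bR\xi$.
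\end{proof}

We deduce that the Henneberg $2$ move preserves independence, whether it deletes an ordinary edge or a loop.

\begin{lem}\label{l:H2}
Let $G$ be obtained from a looped graph $H$ by joining a new vertex $v$ to three distinct vertices, labelled $1,2,3$. Let $e$ be an edge absent from $H$, possibly a loop, with its ends in $\{1,2,3\}$. If $p$ is in general position and $(H+e,p)$ is independent, then $(G,(p,x))$ is independent for some position $x\in\M$ of $v$.
\end{lem}

\begin{proof}
Since $(H+e,p)$ is independent, $(H,p)$ is independent and has a flex $u$ with $r_e(u)\neq0$. Suppose that $(G,(p,x))$ is dependent for every $x\in\M$.

For $\{i,j,k\}=\{1,2,3\}$ let $U_i$ be the open set of points $x\in\M$ for which $N(x)$, $x-p_j$, $x-p_k$ are linearly independent. By (P1) we have $p_i\in U_i$, and $p_1,p_2,p_3$ are not collinear. For $x\in U_i$ the equations
\[
w\cdot N(x)=0,\qquad (w-u_j)\cdot(x-p_j)=0,\qquad (w-u_k)\cdot(x-p_k)=0
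\]
have a unique solution $w=w_i(x)$, which depends continuously on $x$. The vector $(u,w_i(x))$ is a flex of $(G-vi,(p,x))$, and this framework is independent by the first part of Lemma \ref{l:H1}. As $(G,(p,x))$ is dependent, $r_{vi}$ is a linear combination of the other edge functionals. So it too vanishes on $(u,w_i(x))$.

Thus $w_i$ satisfies all three equations \eqref{e:bars} on $U_i$. By uniqueness the fields $w_1,w_2,w_3$ agree where their domains overlap, and so they define a continuous tangent field on $U=U_1\cup U_2\cup U_3$. Lemma \ref{l:three} and \eqref{e:trivial} now give $r_e(u)=0$, a contradiction.
\end{proof}

\section{Minimal rigidity on surfaces of type $1$}\label{s:main}

\begin{thm}\label{t:looped}
If $G$ is a $(2,1)$-sparse looped graph, then $(G,p)$ is independent for almost all $p\in\M^V$.
\end{thm}

\begin{proof}
We use induction on $|V|$, there being nothing to prove when $V$ is empty. By Lemma \ref{l:identity} it suffices to find one independent framework for $G$. Since $|E|<2|V|$, some vertex $v$ has degree at most $3$.

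Suppose that $v$ meets at most two edges. By induction we may choose $p\in\M^V$ in general position whose restriction to $G-v$ is independent. Then $(G,p)$ is independent by Lemma \ref{l:H1}.

Otherwise $v$ has no loop and has exactly three neighbours. Take $e$ as in Lemma \ref{l:reduce}. By induction $G-v+e$ has an independent framework in general position, and Lemma \ref{l:H2} supplies an independent framework for $G$.
\end{proof}

As an illustration consider $K_5\backslash e$, the base graph of \cite{NOP2}. Its two vertices of degree $3$ are traded in turn for loops, leaving a triangle with loops at two of its vertices. That graph is built from the empty graph by three applications of Lemma \ref{l:H1}.

\begin{proof}[Proof of Theorem \ref{main}]
Let $p\in\M^V$ be generic and put $n=|V|$. Condition (P1) is the nonvanishing of rational polynomials which are not identically zero on $\M^V$, so it holds at $p$. In particular no three joints are collinear, and $\xi$ cannot vanish at three joints.

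We claim that a simple graph on $V$ is independent at $p$ if and only if it is $(2,1)$-sparse. A sparse graph has an independent framework by Theorem \ref{t:looped}, and so is independent at the generic vector $p$. Conversely, take an independent simple graph and a set $X\subseteq V$ with $|X|\geq3$. The edges within $X$ give independent functionals on the $2|X|$-dimensional space $\bigoplus_{v\in X}\T_{p_v}$, and they all vanish on the nonzero vector $(\xi(p_v))_{v\in X}$. Hence $i(X)\leq2|X|-1$. For $|X|=1,2$ this inequality follows from simplicity, and the claim is proved.

Suppose that $n\leq4$. Then $K_n$ is $(2,1)$-sparse and has fewer than $2n-1$ edges, so $G$ is not $(2,1)$-tight. Since $(K_n,p)$ is independent, deleting any of its edges enlarges the flex space. Thus $(G,p)$ is isostatic if and only if $G=K_n$.

Suppose that $n\geq5$. Adding vertices of degree $2$ to $K_5\backslash e$ gives a simple $(2,1)$-tight graph on $V$. By the claim its flex space at $p$ has dimension $1$, and therefore $\F(K_n,p)$ is spanned by $(\xi(p_v))_{v\in V}$. So $(G,p)$ is infinitesimally rigid exactly when all its flexes come from $\K$, that is, when $\dim\F(G,p)=1$. An independent framework has $\dim\F(G,p)=2n-|E|$. By the claim, $(G,p)$ is isostatic if and only if $G$ is $(2,1)$-sparse and $|E|=2n-1$.
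\end{proof}

\section{Extensions}\label{s:ext}

The argument also applies to surfaces which are not algebraic, such as the helicoid. Let $\M$ be a connected real analytic surface of type $1$ with a nowhere zero analytic normal field $N$. The identity theorem for analytic functions then takes the place of Lemma \ref{l:identity}, and the remaining proofs are unchanged. They show that the conclusion of Theorem \ref{main} holds for almost all $p\in\M^V$.

For an irreducible surface of type $0$, the proof of Lemma \ref{l:type} shows that $\M$ is not planar and that $\K=0$. Loops may then be defined by the tangent field $\xi=c\times N$, for any constant vector $c$ which makes this field not identically zero on $\M$. Lemma \ref{l:three} holds with $\lambda=0$, which is all that the proof of Lemma \ref{l:H2} needs. Hence Theorem \ref{t:looped} remains true, and simple $(2,1)$-sparse graphs are generically independent on such surfaces. This does not characterise rigidity for type $0$. There the relevant graphs have $2|V|$ edges and may be $4$-regular, so that the induction has no vertex at which to start.

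\end{document}
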